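\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[An elementary proof of Yuan's Bernstein theorem]{An elementary proof of Yuan's Bernstein theorem for the special Lagrangian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yuan proved that every entire solution of the special Lagrangian equation with supercritical phase is a quadratic polynomial. His proof rests on the Evans--Krylov theorem. We give a short proof that uses no elliptic regularity theory and no Harnack inequality. Beyond calculus and linear algebra, it needs only the Poincar\'e inequality on a Euclidean ball.
\end{abstract}

\maketitle

\section{Introduction}

For a real symmetric $n\times n$ matrix $H$ with eigenvalues $\lambda_1,\dots,\lambda_n$, put $\Theta(H)=\sum_j\arctan\lambda_j$.

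\begin{theorem}[Yuan \cite{Y2}]\label{main}
Let $u$ be a smooth solution of $\Theta(D^2u)=c$ on $\R^n$, where $c$ is a constant with $|c|>(n-2)\pi/2$. Then $u$ is a quadratic polynomial.
\end{theorem}

\subsection*{Previous work}
The case $n=2$ is due to Fu \cite{F}; Lee \cite{Lee} gave a short proof of that case. The strict inequality is necessary, as shown by harmonic functions for $n=2$, by Warren \cite{W2} for $n=3$, and by C.~Li \cite{Li} for $n\ge4$.

In general dimension, the simplest proof we know of is still Yuan's. He rotates the graph of $Du$ to make the Hessian bounded. He then shows that the level set of $\sum_j\arctan\lambda_j$ is convex, extending a lemma of Caffarelli--Nirenberg--Spruck \cite{CNS}, and passes from eigenvalues to matrices by another result of \cite{CNS}. Finally he applies the $C^{2,\alpha}$ estimate of Evans and Krylov \cite{E,K}. This last step contains the analytic difficulty. Its proof depends on the Krylov--Safonov weak Harnack inequality, and hence on the Alexandrov--Bakelman--Pucci estimate and a covering argument; see \cite{CC}.

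The related Liouville theorems in \cite{CJY,OY,MSh} also end with the Evans--Krylov theorem. Other work on Lagrangian graphs of supercritical phase uses De Giorgi--Nash--Moser theory or geometric measure theory \cite{W1,D1,D2}.

\subsection*{What is new}
We prove Theorem~\ref{main} in full without any of these tools. We keep Yuan's rotation and simplify the rest in two ways.
\begin{enumerate}
\item The Evans--Krylov theorem is replaced by one integration by parts, formula \eqref{mono} below, used twice. The first use shows that on large balls $D^2u$ is close in mean to a constant matrix $A$. The second shows that $D^2u\le A$ everywhere. The equation then forces $D^2u=A$. There is no iteration, covering argument or H\"older estimate.
\item The convexity lemma, with its case analysis and its transfer to matrices, is replaced by a direct computation based on the addition formula for the cotangent.
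\end{enumerate}
The only result we quote is the Poincar\'e inequality: if $f$ is smooth and $f_R$ is its mean over the ball $B_R=\{|x|<R\}\subset\R^n$, then
\begin{equation}\label{poincare}
\int_{B_R}|f-f_R|^2\,dx\le C(n)R^2\int_{B_R}|Df|^2\,dx .
\end{equation}

\subsection*{Sources of the ideas}
The rotation comes from \cite{Y1,Y2} and goes back to Lewy. Inequality \eqref{form} is the infinitesimal form of the convexity in \cite{CNS,Y2}. Step~1 below expresses the minimality of the graph of $Du$, due to Harvey and Lawson \cite{HL}. Formula \eqref{mono} is a smoothed version of the classical monotonicity formula on minimal submanifolds \cite{MSi}. All of these are proved here.

Deducing energy decay from a bounded subharmonic function is familiar from harmonic maps \cite{GH}. Concluding from $D^2u\le A$ follows the treatment of the complex Monge--Amp\`ere equation by Li--Li--Zhang \cite{LLZ}. They obtain that inequality from P.~Li's mean value theorem, which requires nonnegative Ricci curvature and so does not apply to a non-flat minimal graph.

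\section{Reduction to a bounded Hessian}

For $n=1$ the equation says that $u''$ is constant, so let $n\ge2$. Replacing $u$ by $-u$ if necessary, we assume $c>0$. We write the eigenvalues of $D^2u$ as $\lambda_j=\cot\alpha_j$ with $\alpha_j\in(0,\pi)$. The equation becomes
\begin{equation}\label{angles}
\alpha_1+\dots+\alpha_n=n\pi/2-c .
\end{equation}
In Section~\ref{proof} we prove the following.

\begin{proposition}\label{bounded}
Let $n\ge2$, and let $u$ be a smooth solution of $\Theta(D^2u)=c$ on $\R^n$ with constant $c\ge(n-2)\pi/2$. If $D^2u$ is bounded, then it is constant.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{bounded}]
Write $c=(n-2)\pi/2+n\tau$ with $\tau>0$. The angles $\alpha_j+\tau$ exceed $\tau$ and have sum $\pi$, so they lie in $(\tau,\pi-\tau)$. Put
\[
X=x\cos\tau+Du\,\sin\tau,\qquad Y=-x\sin\tau+Du\,\cos\tau .
\]
In an orthonormal eigenbasis of $D^2u(x)$, the Jacobian matrices are
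\[
DX=\operatorname{diag}\Big(\frac{\sin(\alpha_j+\tau)}{\sin\alpha_j}\Big)\ge(\sin\tau)I,
\qquad
DY=\operatorname{diag}\Big(\frac{\cos(\alpha_j+\tau)}{\sin\alpha_j}\Big).
\]
Thus $X$ is the gradient of a uniformly convex function, and so is a diffeomorphism of $\R^n$. The Jacobian matrix of $Y\circ X^{-1}$ is symmetric, with eigenvalues $\cot(\alpha_j+\tau)\in(-\cot\tau,\cot\tau)$. Hence $Y\circ X^{-1}=D\bar u$ for a smooth function $\bar u$ on $\R^n$ with bounded Hessian and $\Theta(D^2\bar u)=(n-2)\pi/2$.

By Proposition~\ref{bounded}, the graph of $D\bar u$ is an affine $n$-plane. The graph of $Du$ is a rotation of it, so $Du$ is affine.
\end{proof}

\section{Proof of Proposition~\ref{bounded}}\label{proof}

Let $H=D^2u$, and fix $K$ with $-KI\le H\le KI$. Subtracting a linear function from $u$, we assume $Du(0)=0$. Put
\[
g=I+H^2,\qquad V=\sqrt{\det g},\qquad
Lf=\sum_{j,k}g^{jk}f_{jk},\qquad |\nabla f|^2=\sum_{j,k}g^{jk}f_jf_k ,
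\]
where $(g^{jk})=g^{-1}$. Subscripts on $u$, $H$ and $f$ denote derivatives, matrices carry the Hilbert--Schmidt norm, and $C$ denotes constants depending only on $n$ and $K$. Note that $1\le V\le C$ and $|Df|^2\le C|\nabla f|^2$.

\subsection*{Step 1: $L$ is symmetric with respect to $V\,dx$}
With $i=\sqrt{-1}$ we have
\[
\det(I+iH)=e^{ic}V,\qquad (I+iH)^{-1}=g^{-1}(I-iH).
\]
So the cofactor matrix of $I+iH$ is $e^{ic}Vg^{-1}(I-iH)$. Now $I+iH$ is the Jacobian matrix of $z=x+iDu$, and the rows of the cofactor matrix of a Jacobian are divergence free. (This says that the forms $\bigwedge_{k\ne j}dz_k$ are closed.) Dividing by $e^{ic}$ and taking real parts gives $\sum_k\partial_k(Vg^{jk})=0$. Thus $VLf=\operatorname{div}(Vg^{-1}Df)$, and
\begin{equation}\label{parts}
\int f\,L\varphi\;V\,dx=\int\varphi\,Lf\;V\,dx
\qquad\text{for } f\in C^2(\R^n),\ \varphi\in C^2_c(\R^n).
\end{equation}

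\subsection*{Step 2: $Lu_\xi=0$ and $Lu_{\xi\xi}\ge0$ for every $\xi\in\R^n$}
The logarithmic derivative of $\det(I+iH)=e^{ic}V$ in the direction $\xi$ is $i\tr\big(g^{-1}(I-iH)H_\xi\big)=V_\xi/V$. Taking imaginary parts gives
\[
Lu_\xi=\tr(g^{-1}H_\xi)=0 .
\]
So the symmetric matrix $b=g^{-1/2}H_\xi\,g^{-1/2}$ has trace zero. Differentiate again, and then evaluate in an orthonormal eigenbasis of $H$:
\[
Lu_{\xi\xi}=\tr\big(g^{-1}(HH_\xi+H_\xi H)g^{-1}H_\xi\big)
=2\sum_j\lambda_jb_{jj}^2+2\sum_{j<k}(\lambda_j+\lambda_k)b_{jk}^2 .
\]
It suffices to show that
\begin{equation}\label{form}
\sum_j\lambda_jt_j^2\ge0\qquad\text{whenever}\quad\sum_jt_j=0,
\end{equation}
since this includes $\lambda_j+\lambda_k\ge0$ for $j\ne k$ (take $t_j=1$, $t_k=-1$ and the other entries zero).

If $\alpha,\beta>0$ and $\alpha+\beta<\pi$, then $\cot\alpha+\cot\beta>0$, and the addition formula gives
\[
s^2\cot\alpha+t^2\cot\beta-(s+t)^2\cot(\alpha+\beta)
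=\frac{(s\cot\alpha-t\cot\beta)^2+(s+t)^2}{\cot\alpha+\cot\beta}\ge0 .
\]
By \eqref{angles}, $\sum_{j<n}\alpha_j\le\pi-\alpha_n$. Applying the last inequality $n-2$ times, we get
\[
\sum_{j<n}t_j^2\cot\alpha_j\ge\Big(\sum_{j<n}t_j\Big)^2\cot\Big(\sum_{j<n}\alpha_j\Big)
\ge t_n^2\cot(\pi-\alpha_n)=-t_n^2\cot\alpha_n ,
\]
which is \eqref{form}.

\subsection*{Step 3: a monotonicity formula}
Let $\rho=|x|^2+|Du|^2$, so that $|x|^2\le\rho\le(1+K^2)|x|^2$. Since $Lu_k=0$, we have $L\rho=2\tr\big(g^{-1}(I+H^2)\big)=2n$. In an orthonormal eigenbasis of $H$, the Cauchy--Schwarz inequality gives
\[
|\nabla\rho|^2=4\sum_j\frac{(x_j+\lambda_ju_j)^2}{1+\lambda_j^2}\le4\rho .
\]
For $r>0$ let $\eta_r=(1-\rho/r^2)_+$, where $s_+=\max(s,0)$. Then $\eta_r^3$ is $C^2$ and vanishes outside $B_r$, and
\[
L(\eta_r^3)\le-\frac{6n}{r^2}\,\eta_r^2+\frac{24\rho}{r^4}\,\eta_r
=6r^{n-1}\frac{\partial}{\partial r}\big(r^{-n}\eta_r^2\big).
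\]
Multiply by $fV$, where $f\ge0$ is $C^2$, and integrate using \eqref{parts}. The result is
\begin{equation}\label{mono}
M_f'(r)\ge\frac{r^{1-n}}{6}\int\eta_r^3\,Lf\;V\,dx,
\qquad\text{where}\quad M_f(r)=r^{-n}\int\eta_r^2\,f\;V\,dx .
\end{equation}
In particular, $M_f$ is nondecreasing if $Lf\ge0$. From its definition,
\begin{equation}\label{upper}
0\le M_f(r)\le Cr^{-n}\int_{B_r}f\,dx .
\end{equation}

\subsection*{Step 4: $H$ is close in mean to a constant matrix}
Let $w=|H+KI|^2$. The matrix $H+KI$ is positive semidefinite, and so is $LH=(Lu_{jk})$ by Step~2. Hence
\[
Lw=2\tr\big((H+KI)\,LH\big)+2\sum_{j,k}|\nabla u_{jk}|^2\ge C^{-1}|DH|^2 .
\]
So $M_w$ is nondecreasing. It is bounded by \eqref{upper}, and therefore has a finite limit at infinity.

Let $a=2\sqrt{1+K^2}$. For $r\ge aR$ we have $\eta_r\ge3/4$ on $B_R$. Let $A_R$ be the mean of $H$ over $B_R$. By \eqref{poincare}, and by \eqref{mono} integrated over $aR\le r\le2aR$,
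\[
R^{-n}\!\int_{B_R}|H-A_R|^2\,dx\le CR^{2-n}\!\int_{B_R}|DH|^2\,dx
\le C\big(M_w(2aR)-M_w(aR)\big).
\]
The right side tends to $0$ as $R\to\infty$. Since $-KI\le A_R\le KI$, the matrices $A_R$ converge to a symmetric matrix $A$ along some sequence $R_m\to\infty$. Then
\begin{equation}\label{mean}
R_m^{-n}\int_{B_{R_m}}|H-A|^2\,dx\longrightarrow0 .
\end{equation}
In particular $A$ is a limit of values of $H$, so $\Theta(A)=c$.

\subsection*{Step 5: $H=A$ everywhere}
Fix a unit vector $\xi$ and let $f=(u_{\xi\xi}-\xi\cdot A\xi)_+^3$. This is a convex nondecreasing $C^2$ function of $u_{\xi\xi}$. So $Lf\ge0$ by Step~2, and $M_f$ is nonnegative and nondecreasing. But $f\le C|H-A|^2$, so $M_f(R_m)\to0$ by \eqref{upper} and \eqref{mean}. Hence $M_f\equiv0$. At any given point $\eta_r>0$ for large $r$, so $f\equiv0$.

As $\xi$ was arbitrary, $H(x)\le A$ for every $x$. By the min--max principle, each ordered eigenvalue of $H(x)$ is at most the corresponding eigenvalue of $A$. Since $\Theta(H(x))=\Theta(A)$ and $\arctan$ is strictly increasing, these eigenvalues are equal. Thus $A-H(x)$ is positive semidefinite with trace zero, and $H(x)=A$. This proves Proposition~\ref{bounded}, and with it Theorem~\ref{main}. \qed

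\begin{remark}
Ogden and Yuan \cite[Theorem~1.2]{OY} show that an entire solution of any phase $c$ is quadratic if $\inf\arctan\lambda_{\min}>(c-\pi)/n$. In the range of phases new to their paper, they rotate to a solution $\bar u$ with bounded Hessian and phase below $-(n-2)\pi/2$, and then apply the Evans--Krylov theorem. Proposition~\ref{bounded}, applied to $-\bar u$, replaces that step as well.
\end{remark}

\end{document}
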